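# A short proof of Zusmanovich's theorem on central extensions of current algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zusmanovich described $H^2(L\otimes U)$, with explicit cocycles, for a Block Lie algebra $L$ and a unital commutative algebra $U$. We give a short self-contained proof. It rests on one observation: if $\Phi$ is a cocycle on $L\otimes U$, then $\Phi(x\otimes u,y\otimes v)-\Phi(x\otimes uv,y\otimes 1)$ is an invariant form in $x$ and $y$. This separates $U$ from $L$ before any basis is chosen. The relations in the theorem are then read off from a table with two rows.

## 1. The theorem

The ground field $\mathbb F$ has characteristic different from $2$, and $U$ is a commutative associative algebra with $1$. Nothing is assumed to be finite-dimensional. In $L\otimes U$ we write $xu$ for $x\otimes u$ and $x$ for $x\otimes1$, so that $[xu,yv]=[x,y]uv$.

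A *form* on a Lie algebra $L$ is a bilinear map $b\colon L\times L\to V$, where $V$ is a vector space. Put
$$db(x,y,z)=b([x,y],z)+b([y,z],x)+b([z,x],y).$$
A *cocycle* is a skew form with $db=0$. A *coboundary* is a form $\omega([x,y])$ with $\omega\colon L\to V$ linear. Cocycles modulo coboundaries make up $H^2(L,V)$, written $H^2(L)$ when $V=\mathbb F$.

A form is *invariant* if $b([z,x],y)+b(x,[z,y])=0$. We write $\operatorname{Inv}(L,V)$ for the space of invariant forms.

The space $HC^1(U)$ consists of the skew bilinear maps $F\colon U\times U\to\mathbb F$ with
$$F(uv,w)+F(vw,u)+F(wu,v)=0.$$
Taking $v=w=1$ shows that $F(u,1)=0$.

We consider Lie algebras with the following property.

> **(H)** $L=[L,L]$, and $L$ has an abelian subalgebra $T$ such that $L=\bigoplus_{\mu\in T^*}L_\mu$ and $L_0=T$. Here $L_\mu=\{x: [h,x]=\mu(h)x\text{ for all }h\in T\}$.

Let $R$ be the set of nonzero weights. Following [Z1], we call $L$ a *Block algebra* if it satisfies (H) and if, for every $\alpha\in R$,
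$$L_\alpha=\mathbb Fe_\alpha,\qquad \alpha([L_{-\alpha},L_\alpha])\ne0 .$$
In that case put $h_\alpha=[e_{-\alpha},e_\alpha]$, and write $[e_\alpha,e_\beta]=N_{\alpha,\beta}e_{\alpha+\beta}$ when $\alpha+\beta\in R$. The $h_\alpha$ span $T$. Choose $B\subseteq R$ such that $(h_\beta)_{\beta\in B}$ is a basis of $T$, and write $h_\alpha=\sum_{\beta\in B}\lambda_{\alpha\beta}h_\beta$.

**Theorem 1** ([Z1, Theorem 1.3]). *Let $L$ be a Block algebra, and let $\alpha,\beta,\gamma$ range over $R$. Let $\mathcal F$ be the space of families $(F_\alpha)$ in $HC^1(U)$ satisfying*

- (I1) $\ \alpha(h)F_\alpha=\sum_{\beta\in B}\lambda_{\alpha\beta}\,\beta(h)F_\beta$ *for* $h\in T$;
- (I2) $\ \alpha(h_\beta)F_\alpha=\beta(h_\alpha)F_\beta$;
- (I3) $\ N_{\beta,\gamma}F_\alpha+N_{\alpha,\gamma}F_\beta=0$ *for* $\alpha+\beta+\gamma=0$.

*Let $\mathcal G$ be the space of families $(G_\alpha)$ in $U^*$ satisfying*

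- (J1) $\ N_{\beta,\gamma}G_\alpha+N_{\gamma,\alpha}G_\beta+N_{\alpha,\beta}G_\gamma=0$ *for* $\alpha+\beta+\gamma=0$;
- (J2) $\ G_{-\alpha}+G_\alpha=0$;
- (J3) $\ G_\alpha=0$ *for* $\alpha\in B$.

*Then $\mathcal F\oplus\mathcal G\cong H^2(L\otimes U)$. The pair $(F,G)$ corresponds to the class of the cocycle*
$$
\begin{aligned}
\Phi(h_\alpha u,h_\beta v)&=-\alpha(h_\beta)F_\alpha(u,v) &&(\alpha,\beta\in B),\\
\Phi(e_{-\alpha}u,e_\alpha v)&=F_\alpha(u,v)+G_\alpha(uv) &&(\alpha\in R),
\end{aligned}\tag{1}
$$
*which is zero on all other combinations.*

In [Z1] the two summands are written as quotients by these relations, but the cocycle formulas and the proof use the relations as equations, as we do. Section 5 compares the two readings. Characteristic $3$, excluded in [Z1], is allowed here.

We obtain Theorem 1 by writing the following statement in coordinates.

**Theorem 2.** *If $L$ satisfies* (H), *then*
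$$\operatorname{Inv}(L,HC^1(U))\oplus H^2(L,U^*)\cong H^2(L\otimes U).$$
*The pair $(K,[g])$ corresponds to the class of the cocycle*
$$\Phi(xu,yv)=K_{u,v}(x,y)+g_{uv}(x,y),\tag{2}$$
*where $K_{u,v}(x,y)=K(x,y)(u,v)$ and $g_u(x,y)=g(x,y)(u)$.*

## 2. Earlier proofs and what is new

The case of classical $L$ is due to Kassel [K]. There are two established routes to Theorem 1.

**The original proof** [Z1] starts from $H^2(\mathfrak{sl}_2\otimes U)\cong HC^1(U)$, for which it refers to [K] or to an omitted computation. It applies this result root by root, using a Künneth splitting. It then glues the results by computing in $L\otimes U$, and invokes a general theorem on cocycles of weight zero. The checks that (1) defines cocycles and that their classes are independent are left to the reader.

**The general theory** treats arbitrary $L$. Haddi [H] obtained an exact sequence in characteristic zero. Neeb and Wagemann [NW, Theorem 3.1] described all cocycles. They split $\Lambda^2(L\otimes U)$ into three summands and determine the position of the boundaries, starting from an identity among six boundaries [NW, Lemmas 2.2 and 2.3, Theorem 2.4]. To deduce Theorem 1, one must also exclude their "coupled" cocycles and pass to coordinates. See [JW, §2] for a recent use of this route for another Lie algebra.

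Formulas for arbitrary $L$ without coupled cocycles appear in [Z2] and in [Z3, §1]. The latter uses a short symmetrization argument and assumes that $L$ or $U$ is finite-dimensional. These formulas cannot serve as a shortcut, because they fail in general. Cornulier [C, Appendix A] gives a counterexample with $L$ perfect of dimension six and $U=\mathbb C[t]$.

**What is new** here is the proof, which quotes no outside result.

- One subtraction replaces the $\mathfrak{sl}_2$ theorem, the Künneth splitting and the gluing in [Z1]. It also replaces the analysis of boundaries in [NW].
- The algebra $U$ and the structure constants never occur in the same computation. Section 3 uses no basis, and the computations in Section 4 do not involve $U$.
- The converse and the independence of the classes come from the same formulas as the direct statement.

The argument also gives Theorem 2, where root multiplicities are arbitrary and $\alpha([L_{-\alpha},L_\alpha])$ may vanish. Two further steps recover the Neeb–Wagemann description for every perfect $L$ (Section 5).

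Some ingredients have precedents. The subtraction is analogous to the usual splitting of derivations of a tensor product; see [BM] and [A]. A related comparison, of $(u,v)$ with $(v,u)$, occurs in [Z2, Lemma 2.2] and [NW, Lemma 2.3]. It controls only the part of $\Phi$ that is symmetric in $x,y$. Comparing $(u,v)$ with $(uv,1)$ controls the whole cocycle. Lemma 3 and the weight argument in Section 4 are standard, and we include their proofs.

## 3. Proof of Theorem 2

A form $b$ on $L$ has *weight zero* if $b(L_\mu,L_\nu)=0$ whenever $\mu+\nu\neq0$.

**Lemma 3.** *Let $K$ be an invariant form on a Lie algebra $L$ satisfying* (H).

(a) *$K$ is symmetric, and $K([x,y],z)$ is unchanged by cyclic permutations of $x,y,z$.*

(b) *$K$ has weight zero, and $K=0$ if $K(T,T)=0$.*

*Proof.* Invariance gives
$$K([x,y],z)=K(y,[z,x])=K([y,z],x)=K(z,[x,y]).$$
Since $L=[L,L]$, this proves (a). For $x\in L_\mu$, $y\in L_\nu$ and $h\in T$, invariance and (a) give
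$$(\mu+\nu)(h)K(x,y)=0,\qquad \mu(h)K(x,y)=K([x,y],h).$$
Since $[x,y]\in T$ when $\nu=-\mu$, this proves (b). ∎

**Step 1: the subtraction.** Let $\Phi$ be a cocycle on $L\otimes U$. The equation $d\Phi(xu,yv,z)=0$ reads
$$\Phi([z,x]u,yv)+\Phi(xu,[z,y]v)=\Phi(z,[x,y]uv).\tag{3}$$
Define
$$g_u(x,y)=\Phi(xu,y),\qquad K_{u,v}(x,y)=\Phi(xu,yv)-\Phi(xuv,y).$$
Then (2) holds and $K_{u,1}=0$. The right side of (3) does not change when $(u,v)$ is replaced by $(uv,1)$. Subtracting the two equations shows that **each $K_{u,v}$ is invariant**.

**Step 2: skew-symmetry.** In (3) take $z\in T$, $x\in L_{-\mu}$ and $y\in L_\mu$. The left side is zero. Such brackets $[x,y]$ span $T$, so $\Phi(T,T\otimes U)=0$. Hence the invariant form
$$K_{1,u}(x,y)=\Phi(x,yu)-\Phi(xu,y)=-g_u(y,x)-g_u(x,y)$$
vanishes on $T\times T$, and is zero by Lemma 3(b). Thus $g_u$ is skew. Since $\Phi$ is skew and $K_{u,v}$ is symmetric, (2) now gives $K_{v,u}=-K_{u,v}$.

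**Step 3: the cocycle equation.** By Lemma 3(a), any form (2) with invariant $K_{u,v}$ satisfies
$$d\Phi(xu,yv,zw)=(K_{uv,w}+K_{vw,u}+K_{wu,v})([x,y],z)+dg_{uvw}(x,y,z).\tag{4}$$
For our cocycle the left side is zero. At $v=w=1$ the first term on the right vanishes, so $dg_u=0$ for every $u$. The first term therefore vanishes for all $u,v,w$. As $L=[L,L]$, this says that $K$ takes values in $HC^1(U)$.

Conversely, let $K\in\operatorname{Inv}(L,HC^1(U))$, and let $g$ be a $U^*$-valued cocycle on $L$. The form (2) is skew by Lemma 3(a), and is a cocycle by (4). Setting $v=1$ in (2) recovers $g$, and hence $K$. So (2) is a linear bijection between such pairs $(K,g)$ and cocycles on $L\otimes U$.

Finally, $(L\otimes U)^*=\operatorname{Hom}(L,U^*)$. The coboundaries $\omega([x,y]uv)$ therefore correspond exactly to the pairs $(0,g)$ with $g$ a coboundary. ∎

## 4. Proof of Theorem 1

Let $L$ be a Block algebra and $V$ any vector space. We show that (I1)–(I3) describe $\operatorname{Inv}(L,V)$ and that (J1)–(J3) describe $H^2(L,V)$.

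Let $b$ be a form of weight zero, and put $b_\alpha=b(e_{-\alpha},e_\alpha)$. For weight vectors $x,y,z$, all three terms of $db(x,y,z)$ vanish if the total weight is nonzero or if $x,y,z\in T$. Up to scalars and cyclic permutations, two cases remain.

| $(x,y,z)$ | $b([x,y],z)$ | $b([y,z],x)$ | $b([z,x],y)$ |
|---|---|---|---|
| $(e_{-\alpha},e_\alpha,h)$, with $h\in T$ | $b(h_\alpha,h)$ | $-\alpha(h)\,b_{-\alpha}$ | $-\alpha(h)\,b_\alpha$ |
| $(e_\alpha,e_\beta,e_\gamma)$, with $\alpha+\beta+\gamma=0$ | $N_{\alpha,\beta}\,b_\gamma$ | $N_{\beta,\gamma}\,b_\alpha$ | $N_{\gamma,\alpha}\,b_\beta$ |

By the definitions, **a symmetric $b$ is invariant exactly when each row is constant, and a skew $b$ is a cocycle exactly when each row sums to zero.**

**Invariant forms.** An invariant form $K$ is symmetric and has weight zero, by Lemma 3. Put $F_\alpha=K(e_{-\alpha},e_\alpha)$. The first row gives
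$$K(h_\alpha,h)=-\alpha(h)F_\alpha,\tag{5}$$
so the family $F$ determines $K$. In (5), linearity in the first argument gives (I1), and symmetry gives (I2). The second row gives (I3).

Conversely, let $F$ satisfy (I1)–(I3). Define a form $K$ of weight zero by $K(e_{-\alpha},e_\alpha)=F_\alpha$ for $\alpha\in R$, and by (5) for $\alpha\in B$. By (I1), equation (5) holds for all $\alpha\in R$. Relation (I2) makes $K$ symmetric on $T$, and with $\beta=-\alpha$ it gives $F_{-\alpha}=F_\alpha$. So $K$ is symmetric and the first row is constant. The second row is constant by (I3). Hence $K$ is invariant.

**Cohomology classes.** The brackets of the pairs
$$(h_\alpha,e_\alpha)\quad(\alpha\in R),\qquad\qquad(e_{-\beta},e_\beta)\quad(\beta\in B)$$
form a basis of $L$. So there is a unique coboundary with any prescribed values on these pairs. Each class in $H^2(L,V)$ therefore contains exactly one cocycle $g$ that vanishes on them.

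This cocycle has weight zero. Indeed, let $x,y$ be weight vectors of total weight $\nu\ne0$. The equation $dg(x,y,h)=0$ reads
$$\nu(h)\,g(x,y)=g(h,[x,y])\qquad(h\in T).$$
If $\nu\in R$, take $h=h_\nu$. Otherwise $[x,y]=0$, and we take any $h$ with $\nu(h)\neq0$. In both cases $g(x,y)=0$.

Every form of weight zero vanishes on the pairs $(h_\alpha,e_\alpha)$. So $H^2(L,V)$ is identified with the space of cocycles $g$ of weight zero for which $G_\alpha=g(e_{-\alpha},e_\alpha)$ satisfies (J3).

A skew form of weight zero amounts to a family $G$ satisfying (J2), together with a skew form on $T$. The first row sums to zero exactly when this form on $T$ is zero. The second row sums to zero exactly when (J1) holds. Thus $H^2(L,V)$ is the space of solutions of (J1)–(J3).

We have shown that $\operatorname{Inv}(L,HC^1(U))\cong\mathcal F$ and $H^2(L,U^*)\cong\mathcal G$. Under these identifications (2) becomes (1), so Theorem 1 follows from Theorem 2. ∎

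## 5. Two remarks

Neither remark is used in the proof.

**Arbitrary perfect Lie algebras.** Step 1 and Lemma 3(a) need only $L=[L,L]$. Put
$$S_{u,v}=\tfrac12(K_{u,v}-K_{v,u}),\qquad a_u(x,y)=\tfrac12\bigl(g_u(x,y)-g_u(y,x)\bigr).$$
Skew-symmetrizing (2) gives $\Phi(xu,yv)=S_{u,v}(x,y)+a_{uv}(x,y)$. Formula (4) applies to $(S,a)$. Setting $v=w=1$ and substituting back shows that $d\Phi=0$ is equivalent to
$$da_u(x,y,z)=-S_{u,1}([x,y],z),\qquad S_{uv,w}+S_{vw,u}+S_{wu,v}=S_{uvw,1}.$$
This is [NW, Theorem 3.1] for perfect $L$, up to the sign convention for $d$. The coupled cocycles are those with $S_{u,1}\neq0$ for some $u$. Step 2 excludes them under (H).

**The quotient notation of [Z1].** Let $P$ be the vector space with generators indexed by $R$ and relations (I1)–(I3). Define $Q$ in the same way from (J1)–(J3). Then
$$\mathcal F=\operatorname{Hom}(P,HC^1(U)),\qquad \mathcal G=\operatorname{Hom}(Q,U^*).$$
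Read literally, the quotients $\bigl(\bigoplus_\alpha HC^1(U)_\alpha\bigr)/I$ and $\bigl(\bigoplus_\alpha U^*_\alpha\bigr)/J$ in [Z1] are $P\otimes HC^1(U)$ and $Q\otimes U^*$. They are isomorphic to $\mathcal F$ and $\mathcal G$ whenever $P$ and $Q$ are finite-dimensional, and in particular whenever $L$ is.

In general the relations must be read as equations. Take $\mathbb F=\mathbb Q$ and $U=\mathbb Q[t,t^{-1}]$, so that $HC^1(U)\cong\mathbb Q$. Let $L$ be the direct sum of countably infinitely many copies of $\mathfrak{sl}_2$. Then $Q=0$, and $P$ has one basis vector for each copy. The literal quotient is countable, whereas $H^2(L\otimes U)\cong\mathbb Q^{\mathbb N}$ is not.
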